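\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\e}{\mathbf{e}}
\renewcommand{\P}{\mathbb{P}}

\title{\bf A short proof of percolation of words with one-dimensional
long-range interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give the vertices of $\Z^d_+$, $d\geq 3$, independent binary letters. Open each
oriented edge of length $n$ in the last coordinate direction with probability
$p_n$, and each oriented unit edge in the other directions with probability
$\epsilon$. Gomes, Lima and Silva proved that, when $\sum p_n=\infty$, all
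infinite words can be read from the origin with high probability using only
edges of bounded length. We give a short, self-contained proof in which their
multiscale argument is replaced by one sum over contours. It also shows that,
with edges of length at most $K$, the probability of missing some word is
exponentially small in $p_1+\dots+p_K$.
\end{abstract}

\section{Introduction}

Percolation of words, which goes back to Benjamini and Kesten \cite{BK}, asks
which binary sequences can be read along the paths of a randomly labelled graph.
The vertices $v$ carry independent letters $X(v)$, equal to $1$ with probability
$p$ and to $0$ otherwise. A path $(v_0,v_1,v_2,\dots)$ of distinct vertices
\emph{spells} the sequence $X(v_1),X(v_2),\dots$, so its first vertex is not
read. The elements of $\Xi=\{0,1\}^{\N}$ are called \emph{words}. A word is
\emph{seen from} $v$ if some path starting at $v$ spells it, and $W_v$ denotes
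the set of such words.

For the nearest-neighbor lattice $\LL^d$ at $p=1/2$, it was shown in \cite{BK}
that, almost surely, every word is seen from some vertex if $d\geq 10$. Nolin,
Tassion and Teixeira \cite{NTT} extended this to $d\geq 3$. The difficulty in
such results is that $\Xi$ is uncountable, so it is not enough to see each fixed
word with high probability.

\subsection{The long-range setting}

Let $\e_1,\dots,\e_d$ be the unit coordinate vectors and let
$\Z_+=\{0,1,\dots\}$. The oriented graph $\GG^d_+$ has vertex set $\Z^d_+$,
\emph{horizontal} edges $\langle u,u+\e_i\rangle$ for $1\leq i\leq d-1$, and
\emph{vertical} edges $\langle u,u+n\e_d\rangle$ of every length $n\geq 1$. Fix
$\epsilon\in(0,1]$ and a sequence $\{p_n\}_{n\in\N}$ in $[0,1]$. In the
\emph{$K$-truncated model} the vertical edges longer than $K$ are deleted, each
vertical edge of length $n\leq K$ is open with probability $p_n$, and each
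horizontal edge is open with probability $\epsilon$. All edges and letters are
independent, and $\P^K_{p,\epsilon}$ is their joint law. From now on, words must
be spelled by oriented paths of open edges. The question is whether all words
are seen from the origin, for some finite $K$, when
\begin{equation}\label{diverge}
\sum_{n=1}^\infty p_n=\infty .
\end{equation}

For ordinary percolation, van Enter, de Lima and Valesin \cite{ELV} studied
truncation on oriented graphs under \eqref{diverge}; see \cite{HST} for recent
work on the non-oriented problem. For words, de Lima, Sanchis and Silva
\cite{LSS} treated the case in which all long-range edges parallel to the axes
are present. The question above was answered positively for $d\geq 3$ by Gomes,
Lima and Silva \cite{GLS}, and theirs is the only proof we know of. They explore
the configuration along a fixed word and couple the exploration with oriented
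percolation on a quadrant. They then cut the quadrant into geometrically growing
slices and show that a positive density of reached sites passes from each slice
to the next. This step combines a domination theorem of Liggett and Steif
\cite{LS}, a contour count in long strips, a planar crossing argument and a
Chernoff bound. Their later work on the square lattice \cite{GLS2} also uses
slices.

We keep the exploration of \cite{GLS} and replace everything that follows it by
one observation. If a word is not seen, then its exploration fails at $m$ sites
of some contour, and \emph{these $m$ failures involve fewer than $2m$ letters of
the word}. Words can therefore be counted together with contours, at the price
of a factor $4^m$ in a Peierls sum. No slices, density estimates or domination
theorems are needed, and the only result used without proof is K\"onig's lemma.

The ingredients are not new. Beating the number of finite words with an
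exponentially small probability is the strategy of \cite{NTT} and \cite{GLS}.
Lemma~\ref{contour} is a form of the classical contour argument for oriented
percolation; see Toom \cite{T} and Durrett \cite{D}. Our proof of it uses a set
of sites reachable by dual walks, as in Lipschitz percolation \cite{DDGHS}, and
follows the boundary of that set, as in Gale's treatment of Hex \cite{G}. The
contribution of this note is to take the union over words one contour at a time.

\section{Main result}

We prove Theorem~1 of \cite{GLS} in a quantitative form. The proof rests on two
lemmas, which are stated in Section~\ref{auxiliary} and proved in
Section~\ref{proofs}.

\subsection{Statement}

Write
\[
S_K=p_1+\dots+p_K,\qquad c=\epsilon\min\{p,1-p\}^2,\qquad
\delta=e^{-c(S_K-1)/2}.
\]

\begin{theorem}\label{words}
Let $d\geq 3$, $p\in(0,1)$ and $\epsilon\in(0,1]$. For every $K\in\N$, the
$K$-truncated model on $\GG^d_+$ satisfies
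\begin{equation}\label{bound}
\P^K_{p,\epsilon}(W_0\neq\Xi)\leq 111\,\delta .
\end{equation}
In particular, if \eqref{diverge} holds, then for every $\alpha>0$ there is a $K$
such that $\P^K_{p,\epsilon}(W_0=\Xi)>1-\alpha$.
\end{theorem}

\begin{remark}
Exponential decay in $S_K$ is the correct order. Some word is missed if no open
edge leads from the origin to a vertex carrying the rarer letter, and this has
probability at least $2^{1-d}\prod_{n\leq K}(1-p_n/2)\geq 2^{1-d}e^{-S_K}$.
\end{remark}

The truncated graph is locally finite. By K\"onig's lemma, a word therefore
belongs to $W_0$ as soon as arbitrarily long prefixes of it are spelled by open
paths from the origin. This also shows that $\{W_0=\Xi\}$ is measurable.

Since $\GG^d_+$ contains a copy of $\GG^3_+$, spanned by $\e_1,\e_2,\e_d$, we
take $d=3$. We write vertices as $(x,h)$, with \emph{site} $x\in\Z^2_+$ and
\emph{height} $h\in\Z_+$, and regard $\e_1,\e_2$ as vectors of $\Z^2$. The
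\emph{level} of $x\in\Z^2$ is $\ell(x)=x_1+x_2$. We abbreviate
$\P=\P^K_{p,\epsilon}$.

\subsection{Tools and proof of Theorem \ref{words}}

\subsubsection{The exploration}

This is the construction of \cite[Section 2.2.1]{GLS}, run level by level. As
$p_n\leq 1$ for all $n$, we can split $\{1,\dots,K\}$ into disjoint sets
$I_1,I_2$ such that $\sum_{i\in I_j}p_i\geq(S_K-1)/2$ for $j=1,2$. Then
\begin{equation}\label{split}
\prod_{i\in I_j}(1-cp_i)\leq\delta,\qquad j=1,2 .
\end{equation}

Fix a word $\xi$. We will declare some sites \emph{reached}, giving each of them
a height $\psi(x)$, and some other sites \emph{blocked}. The origin is reached,
with $\psi(0)=0$. The remaining sites of $\Z^2_+$ take one turn each, in a fixed
order of non-decreasing level.

At the turn of $x$, do nothing if neither $x-\e_1$ nor $x-\e_2$ is reached.
Otherwise let $j$ be the least index for which $y=x-\e_j$ is reached, and run a
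\emph{trial} for each $i\in I_j$, in increasing order, stopping at the first
success. Trial $i$ inspects the two vertices
\[
u=(y,\psi(y)+i),\qquad v=(x,\psi(y)+i)
\]
and the two edges $\langle(y,\psi(y)),u\rangle$ and $\langle u,v\rangle$. It
succeeds if both edges are open, $X(u)=\xi_{2\ell(x)-1}$ and
$X(v)=\xi_{2\ell(x)}$. If trial $i$ succeeds, then $x$ is reached and
$\psi(x)=\psi(y)+i$. If all trials fail, then $x$ is blocked.

Let $B(\xi)$ be the set of blocked sites. The construction gives three facts, the
first by induction on the level.
\begin{enumerate}
\item[(a)] If $x$ is reached, then an open path from the origin to $(x,\psi(x))$
spells $\xi_1,\dots,\xi_{2\ell(x)}$.
\item[(b)] If $y$ is reached, then each of $y+\e_1$ and $y+\e_2$ is either
reached or blocked.
\item[(c)] The set of blocked sites of level at most $n$ depends on $\xi$ only
through $\xi_1,\dots,\xi_{2n}$.
\end{enumerate}

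\subsubsection{Auxiliary results}\label{auxiliary}

The first lemma contains all the probability that we need.

\begin{lemma}\label{blocked}
For every word $\xi$ and every finite $F\subset\Z^2$, we have
$\P(F\subset B(\xi))\leq\delta^{|F|}$.
\end{lemma}

The second lemma is deterministic. A \emph{contour} is a self-avoiding walk in
$\Z^2$ from $(0,0)$ to $(1,-1)$, each of whose steps is \emph{north} $(0,1)$,
\emph{west} $(-1,0)$ or \emph{diagonal} $(1,-1)$. For a contour $\tau$, let
$F(\tau)$ be the set of starting points of its diagonal steps. For example,
$(0,0),(0,1),(1,0),(2,-1),(1,-1)$ is a contour with $F(\tau)=\{(0,1),(1,0)\}$.

\begin{lemma}\label{contour}
Let $B\subset\Z^2$. If no contour $\tau$ satisfies $F(\tau)\subset B$, then some
infinite path from the origin, with steps $\e_1$ and $\e_2$, avoids $B$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{words}]
Suppose that an infinite path from the origin, with steps $\e_1$ and $\e_2$,
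avoids $B(\xi)$. By (b) all its sites are reached, so $\xi\in W_0$ by (a) and
K\"onig's lemma. Lemma~\ref{contour} therefore gives
\[
\{W_0\neq\Xi\}\subset\bigcup_{\tau}\ \bigcup_{\xi\in\Xi}
\{F(\tau)\subset B(\xi)\},
\]
where $\tau$ runs over all contours.

Consider a contour $\tau$ with $m$ diagonal steps. Its total displacement is
$(1,-1)$, so it has $m-1$ north steps and $m-1$ west steps. In particular
$m\geq 1$, and there are at most $3^{3m-2}$ such contours. Since $\tau$ is
self-avoiding, $|F(\tau)|=m$. Only north steps raise the level, so every point
of $\tau$ has level at most $m-1$. By (c), as $\xi$ ranges over $\Xi$ there are
thus at most $4^{m-1}$ different events $\{F(\tau)\subset B(\xi)\}$. By
Lemma~\ref{blocked}, each has probability at most $\delta^m$. Hence
\[
\P(W_0\neq\Xi)\leq\sum_{m\geq 1}3^{3m-2}\,4^{m-1}\,\delta^m
=3\delta\sum_{m\geq 1}(108\,\delta)^{m-1}.
\]
The right-hand side is at most $111\,\delta$ if $\delta\leq 1/111$, and otherwise
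\eqref{bound} is trivial. Under \eqref{diverge} we have $\delta\to0$ as
$K\to\infty$, which gives the last assertion.
\end{proof}

\section{Proofs of Lemmas}\label{proofs}

\begin{proof}[Proof of Lemma \ref{blocked}]
We first check that nothing is inspected twice. Fix a site $z$. Vertices of the
form $(z,h)$ are inspected during at most three turns, each time at distinct
heights. The first is the turn of $z$. The other two, those of $z+\e_1$ and
$z+\e_2$, can inspect such vertices only if $z$ is reached. In that case the
heights inspected in the three turns lie, respectively, in
\[
\{0,\dots,\psi(z)\},\qquad \psi(z)+I_1,\qquad \psi(z)+I_2,
\]
the first because we stop at the first success. These sets are disjoint, so no
vertex is inspected twice. Every edge inspected in a trial points into a vertex
inspected in that trial, so no edge is inspected twice either.

Consequently, given everything inspected before it, trial $i$ succeeds with
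probability at least $p_i\,\epsilon\min\{p,1-p\}^2=cp_i$. By \eqref{split}, given
everything inspected before the turn of $x$, the site $x$ is blocked with
probability at most $\delta$. Applying this to the sites of $F$ in the order of
their turns proves the lemma. (If some point of $F$ takes no turn, the
probability is zero.)
\end{proof}

\begin{proof}[Proof of Lemma \ref{contour}]
Let $R\subset\Z^2$ consist of the origin and all points that can be visited from
it by a walk with north, west and diagonal steps whose diagonal steps all start
in $B$. Then $(1,-1)\notin R$, since a shortest such walk to $(1,-1)$ would be a
contour with $F(\tau)\subset B$.

Call $x$ a \emph{border point} if $x\in R$ and $x+(1,-1)\notin R$. The origin is
a border point. No border point lies in $B$, for otherwise the diagonal step from
it would be allowed. It remains to show that, if $x$ is a border point, then so
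is $x+\e_1$ or $x+\e_2$.
\begin{itemize}
\item Suppose $x+\e_1\in R$. The point $x+\e_1+(1,-1)$ is not in $R$, because a
west step leads from it to $x+(1,-1)\notin R$. So $x+\e_1$ is a border point.
\item Suppose $x+\e_1\notin R$. A north step from $x$ shows that $x+\e_2\in R$,
while $x+\e_2+(1,-1)=x+\e_1\notin R$. So $x+\e_2$ is a border point.\qedhere
\end{itemize}
\end{proof}

\end{document}
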